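\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\EVAL}{\texttt{EVAL}}
\newcommand{\SQ}{\texttt{SqFreeEVAL}}
\allowdisplaybreaks

\begin{document}

\title{\EVAL: The size of the subdivision tree on every input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \EVAL\ algorithm isolates the real roots of a polynomial $f$ by bisection, using two tests on Taylor coefficients. For an integer polynomial of degree $d$ with $L$-bit coefficients, Burr and Krahmer bounded its subdivision tree by $O(d(L+\ln d))$, with leading term $25dL+42d\ln d$, provided that $f$ and $f'$ are first replaced by square free polynomials. They left open whether the replacement of $f'$ is needed.

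We determine the size of the tree without any replacement, for every input on which the algorithm terminates. Up to an error of $O(d+L\sqrt d\ln^2d)$, it lies between $dL/\ln2+\Lambda$ and $dL/\ln2+2\Lambda$, where $\Lambda$ is an explicit measure of root clustering near the real axis. For large $d$, the size is $\Theta(dL+\Lambda)$ and at most $3.45\,dL+5.8\,d\ln d$. The upper bounds also hold for the square free variant.

We also show that the term $dL$ comes from the starting interval. On $[-1,1]$, to which the problem can be reduced, the tree has size at most $2\Lambda+O(\sqrt{d(L+\ln d)}\ln^4d)$.
\end{abstract}

\maketitle

\section{Introduction}
This paper counts the bisections which the \EVAL\ algorithm performs on the benchmark problem: isolate all real roots of a polynomial $f\in\mathbb Z[X]$ of degree $d$ with $L$-bit coefficients, starting from $[-2^L,2^L]$. Write $\lg=\log_2$ and $\lg^+=\max\{\lg,0\}$, and put
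$$\Lambda=\sum_{f'(\beta)=0}\lg^+\frac1{d\,\rho(\beta)},\qquad \rho(\beta)=|\Imag\beta|+\min_{f(\alpha)=0}|\beta-\alpha|,$$
where the $\beta$ are counted with multiplicity. Our main result, Theorem \ref{thm:main}, says that whenever the algorithm terminates, its final partition $P$ satisfies
\begin{equation}\label{eq:intro}
\#P=\frac{dL}{\ln2}+\theta\Lambda+O\big(d+L\sqrt d\ln^2d\big)\qquad\text{for some }\theta\in[1,2].
\end{equation}
Moreover, $\Lambda\le dL+2d\lg d+d$ for every such $f$, and $\Lambda$ is far smaller unless $f$ has extremely close roots.

\subsection{The \EVAL\ and \SQ\ algorithms}
The \EVAL\ algorithm goes back to Moore \citep{Moore} and Mitchell \citep{Mitchell}. It bisects an interval until a Taylor expansion at the midpoint certifies that $f$ or $f'$ has no zero there. It cannot terminate at a multiple real root, and this is the only obstruction. The \SQ\ algorithm of Burr and Krahmer \citep{BK} applies the same tests after replacing $f$ and $f'$ by coprime square free divisors. Replacing $f$ serves to ensure termination. Replacing $f'$ is needed only for their analysis, and the last question in their paper is whether it can be omitted.

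\subsection{Previous complexity results}
Burr, Krahmer and Yap \citep{BKY} introduced continuous amortization and obtained a tree size of $O(d^3(L+\ln d))$. Sagraloff and Yap \citep{SagY} obtained $O(d(L+\ln d)(\ln L+\ln d))$. The two results closest to ours are the following. For \SQ, Burr and Krahmer \citep{BK} proved $O(d(L+\ln d))$, with leading term at most $25dL+42d\ln d$; see also \citep{Burr}. For \EVAL\ on a square free $f$ with $\nu$ real roots, Sharma and Yap \citep{ShY} proved $O(d(L+\nu+\ln d))$. We improve on these results in four ways.
\begin{enumerate}
\item The bound $O(d(L+\ln d))$ holds for \EVAL\ whenever it terminates. This removes the term $d\nu$ from \citep{ShY} and answers the question in \citep{BK}.
\item For both algorithms, the leading term is at most $3.45\,dL+5.8\,d\ln d$.
\item For \EVAL\ and large $d$, the size is $\Theta(dL+\Lambda)$ on each individual input, and $dL/\ln2$ is the exact asymptotic size when $d,L\to\infty$ and $\Lambda=o(dL)$. For both algorithms, the size is $O(dL)$ for all $L\geq1$ as soon as distinct roots are at least $2^{-\sqrt{dL/\ln d}}$ apart.
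\item On $[-1,1]$, the term $dL$ drops to $O(\sqrt{d(L+\ln d)}\ln^4d)$ (Theorem \ref{thm:unit}). Two runs of \EVAL\ therefore isolate all real roots of a well separated polynomial with a number of bisections which is sublinear in $d$.
\end{enumerate}
We do not prove a worst-case bound of $O(dL)$ for $L<\ln d$. Our result shows that such a bound is equivalent to the arithmetic statement $\Lambda=O(dL)$; see Section \ref{sec:conc}.

\subsection{Amortization over levels}
The integral bound of \citep{BKY,BK} is one-sided and loses a constant factor, so we count the nodes of the tree level by level, as Yakoubsohn \citep{Yak} and Sagraloff and Yap \citep{SagY} do. Grouping roots into clusters is also central to \citep{SagY} and to the work of Sharma and Batra \citep{SB}. The additional observation here is that the cluster around a given critical point is almost isolated at all but $O(\ln^3d)$ levels. At such a level, a cluster with $k$ critical points costs between $k$ and $2k$ bisections. The remaining levels are cheap because, by the Erd\H os--Tur\'an theorem \citep{ET}, few critical points are near the real axis. We bound $\Lambda$ mainly by the classical fact that a nonzero integer resultant has absolute value at least $1$. This argument is not affected by multiple roots of $f'$.

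\subsection{Other root isolation algorithms}
The Sturm and Descartes methods have trees of size $O(d(L+\ln d))$, and for $L\ge\ln d$ this order is optimal for bisection in the worst case \citep{Dav,ESY}. Smaller trees are possible if bisection is combined with Newton steps \citep{SM,SB}, and \EVAL\ can also be run with other interval tests \citep{HYZ}. We do not consider these algorithms. For random inputs with $L=\Omega(\ln d)$, Erg\"ur, Tonelli-Cueto and Tsigaridas \citep{ETT} showed that the Descartes tree on $[-1,1]$ has polylogarithmic expected size. Our bound on $[-1,1]$ is larger, but it is deterministic and holds for all $L$.

\subsection{Organization of this paper}
Section \ref{sec:alg} states the algorithms and gives criteria for their tests to succeed or fail. Section \ref{sec:clusters} bounds $\Lambda$ and shows that it governs the deep levels of the tree. Section \ref{sec:bench} proves \eqref{eq:intro}, and Section \ref{sec:unit} treats the unit interval. Open questions are collected in Section \ref{sec:conc}.

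\section{The \EVAL\ algorithm}\label{sec:alg}
Throughout, $d\ge2$ and $L\ge1$ are integers, and $f\in\mathbb Z[X]$ has degree $d$ and coefficients of absolute value less than $2^L$. All implied constants are absolute. We set
$$\ell=L+\ln d,\qquad K=\sqrt{d\ell},\qquad D=1000d.$$
The multiset of complex roots of a polynomial $p$ is $Z(p)$, and roots are always counted with multiplicity. For a multiset $X\subset\mathbb C$, let
$$\Sigma_X(z)=\sum_{\alpha\in X}\frac1{|z-\alpha|}\in[0,\infty],\qquad \Sigma_p=\Sigma_{Z(p)}.$$
The Mahler measure $M(p)$ is the absolute value of the leading coefficient times $\prod_{\alpha\in Z(p)}\max\{1,|\alpha|\}$. It is multiplicative, and $1\le M(p)\le\|p\|_2$ for nonzero $p\in\mathbb Z[X]$. Norms of polynomials are norms of coefficient vectors.

\subsection{Statement of the algorithm}
For an interval $J=[m-r,m+r]$ and a nonzero polynomial $p$, consider the test
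$$T_p(J):\qquad |p(m)|>\sum_{i\ge1}\frac{|p^{(i)}(m)|}{i!}\,r^i.$$
The two algorithms differ only in the pair $(g,h)$ to which it is applied.
\begin{itemize}
\item In \EVAL, $(g,h)=(f,f')$, and $f$ is assumed to have no multiple real root.
\item In \SQ, $f$ is arbitrary, $g$ is its square free part, and $h$ is the product of the distinct irreducible factors of $f'$ which do not divide $f$.
\end{itemize}
In both cases $g\mid f$ and $h\mid f'$, every root of $f$ is a root of $g$, the real roots of $g$ are simple, and $g$ and $h$ have no common real root.

\medskip\noindent
\fbox{\parbox{4.7in}{\begin{center}Algorithm 2.1: \EVAL\ and \SQ\ on an interval $I$\end{center}
\it Start with $P=\{I\}$. While both $T_g(J)$ and $T_h(J)$ fail for some $J\in P$, replace $J$ by its two halves, and report its midpoint if $g$ vanishes there.\\[.15cm]
Finally, report each $[a,b]\in P$ with $g(a)g(b)<0$.}}
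\medskip

As in \citep{BK}, we measure the tree by its number of leaves $\#P$. The interval $I$ will be $[-2^L,2^L]$ or $[-1,1]$. For a power of two $r$, \emph{level $r$} consists of all intervals of length $2r$ obtainable from $I$ by repeated halving. Except at the top level, their midpoints are the odd multiples of $r$ in $I$. An interval, or its midpoint, is \emph{nonterminal} if both tests fail on it. Let $N_r$ be the number of nonterminal intervals at level $r$.

\subsection{Terminal and nonterminal intervals}
Part (a) of the next lemma is the criterion of \citep[Section 2.2]{BK} with a better constant.

\begin{lemma}\label{lem:test}
Let $J=[m-r,m+r]$.
\begin{enumerate}
\item[(a)] If $r\Sigma_p(m)<\ln2$, then $T_p(J)$ holds.
\item[(b)] If $T_p(J)$ holds, then $0<|p(z)|<2|p(m)|$ for all complex $z$ with $|z-m|\le r$.
\item[(c)] If $T_p(J)$ holds, then $T_p$ holds on both halves of $J$.
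\end{enumerate}
\begin{proof}
Write $p(m+t)=\sum a_it^i$. For (a), expanding $p(m+t)/p(m)=\prod_\alpha(1+t/(m-\alpha))$ gives
$$\sum_{i\ge0}|a_i/a_0|r^i\le\prod_\alpha\Big(1+\frac r{|m-\alpha|}\Big)\le e^{r\Sigma_p(m)}<2.$$
For (b), the test gives $|p(z)-p(m)|<|p(m)|$. For (c), let $b_j$ be the Taylor coefficients at $m\pm r/2$. By the binomial theorem,
$$|b_0|\ge|a_0|-\sum_{i\ge1}|a_i|(r/2)^i,\qquad\sum_{j\ge1}|b_j|(r/2)^j\le\sum_{i\ge1}|a_i|\big(r^i-(r/2)^i\big).$$
Subtracting proves the claim.
\end{proof}
\end{lemma}

By (c), every ancestor of a nonterminal interval is nonterminal. The algorithm therefore bisects exactly the nonterminal intervals, and
\begin{equation}\label{eq:levels}
\#P=1+\sum_rN_r.
\end{equation}
Our lower bounds rest on a converse to (a) near a cluster of roots.

\begin{lemma}\label{lem:fail}
Let $c\in\mathbb R$, $R>0$ and $0<\epsilon\le1/2$. Suppose that $Z(p)$ consists of at least $k$ roots in the disk $|z-c|\le R$ together with a multiset $X$ satisfying $r\Sigma_X(m)\le\epsilon$. Then $T_p([m-r,m+r])$ fails whenever
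$$R<|m-c|\le\frac{kr}{\ln2+2\epsilon}-\frac r2-R.$$
\begin{proof}
By symmetry, assume $m>c$. For $x\ge m$, the map $\alpha\mapsto1/(x-\alpha)$ sends the disk $|\alpha-c|\le R$ to a disk whose leftmost point is $1/(x-c+R)$. Hence each root $\alpha$ in the disk satisfies
$$\ln\frac{|m+r-\alpha|}{|m-\alpha|}=\int_m^{m+r}\Real\frac{dx}{x-\alpha}\ge\int_m^{m+r}\frac{dx}{x-c+R}\ge\frac r{m-c+R+r/2},$$
where the last step uses convexity. These roots contribute at least $\ln2+2\epsilon$ to $\ln|p(m+r)/p(m)|$. Since $\ln(1-y)\ge-2y$ on $[0,1/2]$, the roots in $X$ contribute at least $-2\epsilon$. So $|p(m+r)|\ge2|p(m)|$, and Lemma \ref{lem:test}(b) applies.
\end{proof}
\end{lemma}

\section{Clusters near the real axis}\label{sec:clusters}
\begin{definition}
For $\beta\in Z(h)$, let $\rho(\beta)=|\Imag\beta|+\dist(\beta,Z(f))$. This is positive because $g$ and $h$ have no common real root. Let $B$ be the multiset of $\beta\in Z(h)$ with $\rho(\beta)<1/d$, and let
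$$\Lambda=\sum_{\beta\in B}\lg\frac1{d\,\rho(\beta)}.$$
\end{definition}
For \EVAL, this is the quantity in the introduction.

\subsection{Basic properties}
At level $r$, we say that a multiset $X$ \emph{$\epsilon$-disturbs} a point $m$ if $r\Sigma_X(m)>\epsilon$. The following estimate of Cartan type shows that few roots disturb few midpoints. It plays the role of the $\delta$-clusters of \citep{SagY}.

\begin{lemma}\label{lem:disturb}
Let $0<\epsilon\le1$ and $\lambda(\epsilon)=\frac2\epsilon\big(3+\ln\frac{2d}\epsilon\big)$. In any set of real numbers with mutual distances at least $2r$, a multiset $X$ of $b\le2d$ complex numbers $\epsilon$-disturbs at most $\lambda(\epsilon)b$ points.
\begin{proof}
Assume $b\ge1$. Let $w(m,\alpha)=\min\{1,r/|m-\alpha|\}$ if $|m-\alpha|\le2br/\epsilon$, and let $w(m,\alpha)=0$ otherwise. The elements of $X$ farther than $2br/\epsilon$ from $m$ contribute at most $\epsilon/2$ to $r\Sigma_X(m)$. So a disturbed $m$ has $\sum_{\alpha\in X}w(m,\alpha)\ge\epsilon/2$. For fixed $\alpha$, number the points on each side of $\Real\alpha$ by $j=0,1,\dots$ in order of distance. The $j$th is at least $2jr$ from $\alpha$, so
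$$\sum_mw(m,\alpha)\le2+\sum_{1\le j\le b/\epsilon}\frac1j\le3+\ln\frac b\epsilon.$$
Summing over $\alpha$ completes the proof.
\end{proof}
\end{lemma}

When $\epsilon$ is not mentioned, it is $1/100$. We write $\lambda=\lambda(1/100)$, so that $600\le\lambda=O(\ln d)$.

We use the Erd\H os--Tur\'an theorem \citep{ET} in the following form. If $q=\sum_{j=0}^nq_jX^j$ and $q_0q_n\ne0$, then the number of roots of $q$ with argument in a given arc of length $\varphi$ differs from $n\varphi/2\pi$ by at most $16\big(n\ln(\|q\|_1/\sqrt{|q_0q_n|})\big)^{1/2}$.

\begin{lemma}\label{lem:count}
Let $p$ be $f$ or $f'$.
\begin{enumerate}
\item[(a)] The sum of $\big|\lg|\alpha|\big|$ over the nonzero roots of $p$ is $O(\ell)$.
\item[(b)] For $y>0$, the number of nonzero roots of $p$ with $|\Imag\alpha|\le y$ is $O(dy+K)$.
\item[(c)] $\#B=O(K)$.
\end{enumerate}
\begin{proof}
The highest and lowest nonzero coefficients of $p$ are integers. Hence $\prod_{|\alpha|>1}|\alpha|$ and $\prod_{0<|\alpha|<1}|\alpha|^{-1}$ are at most $M(p)=2^{O(\ell)}$, which gives (a).

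By (a), there are $O(\min\{d,\ell\})=O(K)$ roots with $0<|\alpha|\le1/2$. Every other root counted in (b) has argument within $\pi y$ of $0$ or $\pi$. The Erd\H os--Tur\'an theorem, applied to $p$ with its power of $X$ removed, gives (b).

By (b), $B$ has $O(K)$ nonzero elements. Suppose that $0$ occurs $k\ge1$ times in $B$. Then $X^k\mid f'$ and $f(0)\ne0$, and $f$ has a root of modulus less than $1/2$. Evaluating at this root gives $1\le|f(0)|\le2^L\sum_{j>k}2^{-j}$. Thus $k\le\min\{d,L\}\le K$.
\end{proof}
\end{lemma}

\subsection{Bounds for $\Lambda$}
We need one case of the Mahler--Davenport bound \citep{Dav,ESY}. If $p\in\mathbb Z[X]$ is square free of degree $n$, then any $s$ disjoint pairs $\{\alpha_i,\alpha_i'\}$ of its roots satisfy
\begin{equation}\label{eq:MD}
\prod_{i=1}^s|\alpha_i-\alpha_i'|\ge M(p)^{-(n-1)}\,(n/\sqrt3)^{-s}\,n^{-n/2}.
\end{equation}

\begin{lemma}\label{lem:arith}
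$\Lambda\le dL+2d\lg d+d$.
\begin{proof}
Let $p\in\mathbb Z[X]$ be a primitive irreducible factor of $h$ of degree $n\geq1$, and let $\Lambda_p=\sum_{\beta\in Z(p)}\lg^+(1/(d\rho(\beta)))$. We claim that
\begin{equation}\label{eq:factor}
\Lambda_p\le\frac d2\lg M(p)+n\Big(\frac L2+\frac54\lg d+1\Big).
\end{equation}

Suppose first that $p\nmid f$. Every root $\beta$ of $p$ satisfies
$$|f(\beta)|\le2\|f\|_1\max\{1,|\beta|\}^d\min\{1,d\rho(\beta)\}^2.$$
This is clear if $d\rho(\beta)\ge1$. Otherwise, $f$ has a root $\alpha$ with $|\alpha-\beta|\le\rho(\beta)<1/d$, and $|f''|\le3d^2\|f\|_1\max\{1,|\beta|\}^d$ on the segment from $\beta$ to $\alpha$. As $f(\alpha)=f'(\beta)=0$, Taylor's formula at $\beta$ gives the inequality. The resultant of $p$ and $f$ is a nonzero integer, so multiplying over $\beta$ yields
$$1\le M(p)^d\,(2\|f\|_1)^n\,2^{-2\Lambda_p}.$$
Since $\|f\|_1\le2d\cdot2^L$, this implies \eqref{eq:factor}.

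Now suppose that $p\mid f$. Then $p$ has no real root, and $\rho(\beta)=|\beta-\overline\beta|/2$ for its roots. Also $p^2\mid f$, because $p\mid f'$. Hence $2n\le d$ and $M(p)^2\le M(f)\le2^L\sqrt{2d}$. Applying \eqref{eq:MD} to the conjugate pairs with $\rho(\beta)<1/d$, and using $2n\le d$, we get $2^{-\Lambda_p/2}\ge M(p)^{-n}d^{-n/2}$. Therefore
$$\Lambda_p\le2n\lg M(p)+n\lg d\le\frac d2\lg M(p)+\frac n2\lg M(f)+n\lg d,$$
which again implies \eqref{eq:factor}.

Finally, sum \eqref{eq:factor} over the irreducible factors of $h$, with multiplicity. By Gauss's lemma, their product divides $f'$ in $\mathbb Z[X]$. Their degrees therefore sum to at most $d$, and the product of their Mahler measures is at most $M(f')\le d^{3/2}2^L$.
\end{proof}
\end{lemma}

Let $\sigma(f)$ be the minimum of $1$ and all distances between distinct roots of $f$.

\begin{lemma}\label{lem:sep}
$\Lambda=O\big(K\lg(1/\sigma(f))\big)$.
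\begin{proof}
By Lemma \ref{lem:count}(c), it suffices to prove $d\rho(\beta)\ge\sigma(f)$ for $\beta\in B$. If $f(\beta)=0$, then $\beta$ is not real and $\sigma(f)\le|\beta-\overline\beta|=2\rho(\beta)$. Otherwise, let $\alpha$ be a root of $f$ nearest to $\beta$. Since $\sum_{\gamma\in Z(f)}1/(\beta-\gamma)=0$, some root $\gamma\ne\alpha$ satisfies $|\beta-\gamma|\le(d-1)|\beta-\alpha|$. Then $\sigma(f)\le|\alpha-\gamma|\le d\rho(\beta)$.
\end{proof}
\end{lemma}

\subsection{The fine levels}
A level is \emph{fine} if $r\le D^{-2}$ and \emph{coarse} otherwise. Let $\eta=1/(100\lambda)\le1/60000$, and let $n_p(c,t)$ be the number of roots of $p$ in the disk $|z-c|\le t$.

\begin{definition}
At a fine level $r$, a root $\beta\in Z(h)$ is \emph{idle} if $\rho(\beta)>Dr$. It is \emph{stable} if $\rho(\beta)\le r/100$ and
\begin{equation}\label{eq:stable}
n_p(\Real\beta,Dr)\le(1+\eta)\,n_p(\Real\beta,r/100)\qquad\text{for }p=g\text{ and }p=h.
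\end{equation}
All other roots of $h$ are \emph{unstable}. Let $u_r$ be the number of unstable roots, and let $a_r$ be the number of $\beta\in Z(h)$ with $\rho(\beta)\le r$.
\end{definition}

Note that if $\rho(\beta)\le r/100$, then the disk of radius $r/100$ about $\Real\beta$ contains both $\beta$ and a root of $g$.

\begin{lemma}\label{lem:amort}
Summed over the fine levels, $\sum a_r=\Lambda+O(K\ln d)$ and $\sum u_r=O(K\ln^3d)$.
\begin{proof}
Roots outside $B$ are idle at every fine level, and $\#B=O(K)$. A root $\beta\in B$ is counted in $a_r$ when $\rho(\beta)\le r\le D^{-2}$. This happens at $\lg(1/(d\rho(\beta)))+O(\ln d)$ levels, which proves the first claim.

Let $q=\lceil\lg(100D)\rceil+1$ and fix $\beta\in B$. At most $q$ levels have $r/100<\rho(\beta)\le Dr$. Next consider the levels with $\rho(\beta)\le r/100$ at which \eqref{eq:stable} fails for a given $p$, and for which $\lg r$ lies in a given residue class modulo $q$. Their ranges $[r/100,Dr]$ are disjoint. On these ranges the nondecreasing function $n_p(\Real\beta,\cdot)$ lies between $1$ and $d$, and across each of them it grows by a factor greater than $1+\eta$. So there are at most $\ln d/\ln(1+\eta)=O(\ln^2d)$ such levels. There are $2q$ choices of $p$ and the residue class, so $\beta$ is unstable at $O(\ln^3d)$ levels.
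\end{proof}
\end{lemma}

Fix a fine level $r$. Choose a maximal family of stable roots whose real parts $c_1,\dots,c_s$ are pairwise more than $Dr/2$ apart. The \emph{core} of $c_i$ is the disk $|z-c_i|\le r/100$, and its \emph{fringe} is the annulus $r/100<|z-c_i|\le Dr$. Let $k_i\ge1$ be the number of roots of $h$ in the core. By \eqref{eq:stable}, the fringe contains at most $\lfloor\eta k_i\rfloor$ roots of $h$.

The cores are disjoint and each contains a root of $g$, so every root of $h$ in a core has $\rho\le3r/100$. By maximality, every stable root lies in a core or a fringe. Consequently,
\begin{equation}\label{eq:sandwich}
\sum_ik_i\le a_r\le u_r+\sum_in_h(c_i,Dr).
\end{equation}

\begin{lemma}\label{lem:upper}
For both algorithms and both choices of $I$, every fine level satisfies $N_r\le2a_r+\lambda u_r$.
\begin{proof}
Let $X$ consist of the roots of $h$ which are unstable or lie in a fringe. By Lemma \ref{lem:disturb}, it disturbs at most $\lambda u_r+\sum_i\lambda\lfloor\eta k_i\rfloor$ midpoints.

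Let $m$ be a nonterminal midpoint which $X$ does not disturb. By Lemma \ref{lem:test}(a), both $r\Sigma_g(m)$ and $r\Sigma_h(m)$ are at least $\ln2$. In particular, $g$ has a root within $2dr$ of $m$. An idle $\beta$ therefore satisfies $Dr<\rho(\beta)\le2|m-\beta|+2dr$, and so $|m-\beta|\ge Dr/5$.

The roots of $h$ at distance at least $Dr/5$ from $m$ contribute at most $0.005$ to $r\Sigma_h(m)$, and $X$ contributes at most $0.01$. The remaining roots thus contribute more than $2/3$. They are stable and lie in cores whose centers are within $Dr/4$ of $m$. There is only one such center $c_i$, and it follows that $|m-c_i|\le(1.5k_i+0.01)r$. Since midpoints are $2r$ apart,
$$N_r\le\lambda u_r+\sum_i\big(\lfloor1.5k_i+0.01\rfloor+1+\lambda\lfloor\eta k_i\rfloor\big).$$
The summand is $2$ for $k_i=1$, is $4$ for $k_i=2$, and is at most $1.51k_i+1.01\le2k_i$ for $k_i\ge3$. Now apply \eqref{eq:sandwich}.
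\end{proof}
\end{lemma}

\begin{lemma}\label{lem:lower}
For \EVAL\ on $I=[-2^L,2^L]$, every fine level satisfies $N_r\ge a_r-u_r$.
\begin{proof}
Fix $i$, and write $c=c_i$, $k=k_i$ and $k'=n_f(c,r/100)\ge1$. We find at least $n_{f'}(c,Dr)$ nonterminal midpoints in $W=[c-2dr,c+2dr]$. These intervals are disjoint for different $i$, so the lemma then follows from \eqref{eq:sandwich}. Cauchy's bound for the roots of $f'$ gives $|c|\le1+\frac{d-1}d(2^L-1)\le2^L-1/d$, and hence $W\subset I$.

We first compare $k$ and $k'$. The fringe contains at most $\eta k'$ roots $\alpha$ of $f$. By Lemma \ref{lem:disturb}, the corresponding numbers $|\alpha-c|$ disturb at most $k'/100$ of the points $r,3r,5r,\dots$. So one of these points, $t\le(1+k'/50)r\le2k'r$, is not disturbed. On the circle $|z-c|=t$, consider
$$\frac{(z-c)f'(z)}{f(z)}=\sum_{\alpha\in Z(f)}\frac{z-c}{z-\alpha}.$$
Each of the $k'$ terms from the core is within $1/99$ of $1$. Since $|z-\alpha|\ge\big|t-|\alpha-c|\big|$, the terms from the fringe have total modulus at most $0.01t/r\le0.02k'$. All other roots are at least $Dr/2$ from the circle and contribute at most $0.004k'$. The sum therefore has positive real part on the circle, and the argument principle gives $n_f(c,t)=n_{f'}(c,t)+1$. With \eqref{eq:stable}, this yields
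\begin{equation}\label{eq:compare}
k+1\le(1+\eta)k',\qquad k'\le(1+\eta)k+1.
\end{equation}
In particular, if $k<1000$, then the fringe contains no root of $ff'$ and $k'=k+1$.

Now let $p\in\{f,f'\}$ have $j$ roots in the core, and let $m$ be a midpoint which the roots of $ff'$ in the fringe do not disturb. We claim that $T_p$ fails at $m$ if
\begin{equation}\label{eq:window}
|m-c|\le(1.36j-0.51)r.
\end{equation}
If $|m-c|\le r/100$, then $p$ has a root within $r$ of $m$, and Lemma \ref{lem:test}(b) applies. Otherwise, note that $m\in W$, so the roots beyond the fringe contribute at most $0.002$ to $r\Sigma_p(m)$. Lemma \ref{lem:fail} then applies with $R=r/100$ and $\epsilon=0.02$, because $1/(\ln2+0.04)>1.36$.

A closed subinterval of $I$ of length $2xr$ contains at least $\lfloor x\rfloor$ midpoints. There are three cases.
\begin{itemize}
\item If $k=1$, then the root of $f'$ in the core is real, by symmetry, and hence equals $c$. On an interval of this level which contains $c$, the test $T_{f'}$ fails. So does $T_f$, by \eqref{eq:window} with $j=2$.
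\item If $2\le k<1000$, then \eqref{eq:window} gives at least $\lfloor1.36k-0.51\rfloor\ge k$ nonterminal midpoints.
\item If $k\ge1000$, then \eqref{eq:compare} gives $0.99k\le k'\le2k$. The fringe contains at most $3\eta k$ roots of $ff'$, which disturb at most $0.03k$ midpoints. At least $1.36\cdot0.99k-1.51-0.03k\ge(1+\eta)k$ nonterminal midpoints remain.
\end{itemize}
In each case, the count is at least $n_{f'}(c,Dr)$.
\end{proof}
\end{lemma}

Combining the last three lemmas, we obtain
\begin{equation}\label{eq:fine}
\Lambda-O(K\ln^3d)\le\sum_{r\text{ fine}}N_r\le2\Lambda+O(K\ln^4d).
\end{equation}
The upper bound holds in the setting of Lemma \ref{lem:upper}, and the lower bound in that of Lemma \ref{lem:lower}.

\section{Size of the subdivision tree for the benchmark problem}\label{sec:bench}
In this section, $I=[-2^L,2^L]$ and $E=d+L\sqrt d\ln^2d$. Observe that $E=O(dL)$, and that $K\ln^4d\le d+\ell\ln^8d=O(E)$.

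\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ for which the following hold.
\begin{enumerate}
\item[(a)] For \EVAL\ on any $f$ without a multiple real root, and for \SQ\ on any $f$,
$$\#P\le\frac{dL}{\ln2}+2\Lambda+O(E).$$
In particular, $\#P=O(d(L+\ln d))$, and $\#P\le3.45\,dL+5.8\,d\ln d$ if $d\ge d_0$.
\item[(b)] For \EVAL\ on any $f$ without a multiple real root,
$$\#P\ge\frac{dL}{\ln2}+\Lambda-O(E).$$
Moreover, if $d\ge d_0$, then $\#P=\Theta(dL+\Lambda)$ for all $L\ge1$.
\end{enumerate}
\end{theorem}

In view of \eqref{eq:levels} and \eqref{eq:fine}, it remains to count the coarse levels.

\subsection{The coarse levels}
Split $Z(g)$ into the multiset $X_0$ of roots with $|\Imag\alpha|\le K/d$ and the multiset $Y$ of all other roots. Since $g$ has at most a simple root at $0$, Lemma \ref{lem:count}(b) gives $\#X_0=O(K)$. For $y\ge K/d$, it also shows that $O(dy)$ roots have $y<|\Imag\alpha|\le2y$. We sum over $y=2^jK/d\le1$ and bound the roots with $|\Imag\alpha|>1$ trivially. As $K\geq1$, this gives
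\begin{equation}\label{eq:bulk}
\sum_{\alpha\in Y}|\Imag\alpha|^{-1/2}=O(d),\qquad\sum_{\alpha\in Y}|\Imag\alpha|^{-1}=O(d\ln d).
\end{equation}

\begin{lemma}\label{lem:middle}
The levels $D^{-2}<r\le1/d$ contain $O(d+K\ln^2d)$ nonterminal intervals in total.
\begin{proof}
Fix such a level. Let $\alpha\in Y$ and $y=|\Imag\alpha|$, so that $y\ge r$. Summing over the midpoints of the level,
$$\sum_m\frac{r^2}{|m-\alpha|^2}\le2\sum_{j\ge0}\frac{r^2}{4j^2r^2+y^2}\le\frac{2r^2}{y^2}+\frac{\pi r}{2y}\le\frac{4r}y.$$
By Minkowski's inequality and \eqref{eq:bulk}, $\sum_m(r\Sigma_Y(m))^2=O(rd^2)$. By Lemma \ref{lem:test}(a), a nonterminal midpoint is either disturbed by $X_0$ or satisfies $r\Sigma_Y(m)\ge2/3$. Hence $N_r=O(K\ln d+rd^2)$. There are $O(\ln d)$ levels, and their values of $r$ sum to at most $2/d$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:top}
Let $S=\sum_{r>1/d}N_r$. For both algorithms, $S\le dL/\ln2+O(E)$. For \EVAL, also $S\ge dL/\ln2-O(E)$, and $S=\Omega(dL)$ for all $L\ge1$ if $d$ is large enough.
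\begin{proof}
Level $r$ has $2^L/r$ intervals, so the levels $r>2^L/d$ contain fewer than $2d$ intervals altogether. There are exactly $L$ levels with $1/d<r\le2^L/d$.

Let $\epsilon=1/(10\sqrt d)$, so that $\lambda(\epsilon)=O(\sqrt d\ln d)$. Let $R_r=\max\{3/2,r\}$, let $X_r$ be the multiset of roots of $ff'$ of modulus greater than $R_r$, and let $b_r=\#X_r$. A root with $|\alpha|>3/2$ belongs to $X_r$ for at most $\lg(d|\alpha|)+1=O(\ln d\cdot\lg|\alpha|)$ levels $r>1/d$. Summing over the $L$ levels and using Lemma \ref{lem:count}(a),
\begin{equation}\label{eq:big}
\sum b_r=O(\ell\ln d),\qquad\sum R_r/r\le L+3d.
\end{equation}

Suppose that $m$ is nonterminal and not $\epsilon$-disturbed by $X_r$. Then the roots of modulus at most $R_r$ contribute at least $\ln2-\epsilon$ to $r\Sigma_g(m)$, and so $|m|\le R_r+dr/(\ln2-\epsilon)$. Thus
$$N_r\le\frac d{\ln2-\epsilon}+\frac{R_r}r+1+\lambda(\epsilon)b_r.$$
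Together with \eqref{eq:big}, this proves the upper bound.

For \EVAL, each of $f$ and $f'$ has at least $k=d-1-b_r$ roots of modulus at most $R_r$. By Lemma \ref{lem:fail}, a midpoint which is not $\epsilon$-disturbed by $X_r$ is nonterminal if
\begin{equation}\label{eq:far}
R_r<|m|\le\frac{kr}{\ln2+2\epsilon}-\frac r2-R_r.
\end{equation}
At the $L-1$ levels with $1/d<r\le2^{L-1}/d$, this range lies inside $I$. Hence
$$N_r\ge\frac{d-1-b_r}{\ln2+2\epsilon}-\frac{2R_r}r-3-\lambda(\epsilon)b_r,$$
an inequality which is trivial if the range is empty. By \eqref{eq:big}, $S\ge dL/\ln2-O(E)$.

It follows that $S\ge dL$ when $d$ is large and $L$ is at least some absolute constant $L_0$. For $L<L_0$ and large $d$, consider the level with $4/d\le r<8/d$. Here $R_r=3/2$ and $b_r=O(\ln d)$, so $k\ge0.9d$ and the right side of \eqref{eq:far} is at least $2$. The interval $(3/2,2]\subset I$ contains at least $d/32-1$ midpoints, of which $O(\sqrt d\ln^2d)$ are $\epsilon$-disturbed. So $S=\Omega(d)=\Omega(dL)$.
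\end{proof}
\end{lemma}

\subsection{Finishing the bound}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Inserting \eqref{eq:fine} and Lemmas \ref{lem:middle} and \ref{lem:top} into \eqref{eq:levels} gives both displayed inequalities. With Lemma \ref{lem:arith}, the upper bound becomes
$$\#P\le\Big(2+\frac1{\ln2}\Big)dL+\frac4{\ln2}\,d\ln d+O(E).$$
We have $2+1/\ln2<3.443$ and $4/\ln2<5.771$. Also $E=o(dL+d\ln d)$ as $d\to\infty$, uniformly in $L$. This completes (a). For \EVAL\ and large $d$, Lemma \ref{lem:top} and \eqref{eq:fine} give $\#P\ge\Omega(dL)+\Lambda-O(K\ln^3d)$. Since $K\ln^3d=o(dL)$ uniformly in $L$, this and (a) complete (b).
\end{proof}

\begin{corollary}
If $\sigma(f)\ge2^{-\sqrt{dL/\ln d}}$, then both algorithms satisfy $\#P=O(dL)$, for every $L\ge1$.
\begin{proof}
Lemma \ref{lem:sep} gives $\Lambda=O\big(d\sqrt{L^2/\ln d+L}\,\big)=O(dL)$.
\end{proof}
\end{corollary}

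\section{Size of the subdivision tree on the unit interval}\label{sec:unit}
The midpoints in \eqref{eq:far}, which produce the term $dL/\ln2$, all lie outside $[-1,1]$. That region can be avoided by a standard reduction: the roots of $f$ there are the reciprocals of the roots of $f^*(X)=X^df(1/X)$ in $(-1,1)$. The following theorem shows how much is saved.

\begin{theorem}\label{thm:unit}
If $f$ has no multiple real root, then \EVAL\ on $I=[-1,1]$ satisfies
$$\#P\le2\Lambda+O\big(\sqrt{d(L+\ln d)}\,\ln^4d\big).$$
\end{theorem}

Lemma \ref{lem:test}(a) alone cannot prove this, since $\Sigma_f=\Omega(d)$ on $I$ when most roots are near the unit circle. We need the cancellation in $f'/f$. Arguments of Jensen type have long been used to count roots near a real segment \citep{BEK}, and they were applied to the Descartes method in \citep{ETT}.

\begin{lemma}\label{lem:PJ}
Let $0<\delta<1$, and let $X$ be the multiset of roots of $f$ with $|\alpha|\le1-\delta/2$. Then $\#X=O(\ell/\delta)$, and
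$$\left|\frac{f'(z)}{f(z)}\right|\le2\Sigma_X(z)+O(\ell/\delta^2)\qquad\text{for }|z|\le1-\delta.$$
\begin{proof}
Lemma \ref{lem:count}(a) gives $\sum_{|\alpha|<1}(1-|\alpha|)=O(\ell)$, because $f$ has at most a simple root at $0$. This bounds $\#X$. Differentiating the Poisson--Jensen formula gives, for $|z|<1$,
$$\frac{f'(z)}{f(z)}=\sum_{|\alpha|<1}\frac{1-|\alpha|^2}{(z-\alpha)(1-\overline\alpha z)}+\frac1{2\pi}\int_0^{2\pi}\frac{2e^{it}}{(e^{it}-z)^2}\ln|f(e^{it})|\,dt.$$
The mean of $\ln|f|$ on the unit circle is $\ln M(f)\ge0$. So the mean of $\big|\ln|f|\big|$ is at most $2\ln\|f\|_1$, and the integral is $O(\ell/\delta^2)$. A term with $\alpha\in X$ has modulus at most $2/|z-\alpha|$, since $|1-\overline\alpha z|\ge1-|\alpha|$. For any other term, $|z-\alpha|\ge\delta/2$ and $|1-\overline\alpha z|\ge\delta$, so its modulus is at most $4(1-|\alpha|)/\delta^2$. These terms sum to $O(\ell/\delta^2)$.
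\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
There are $O(\ln d)$ coarse levels. By \eqref{eq:levels} and \eqref{eq:fine}, it suffices to show that $N_r=O(K\ln^{3/2}d)$ at each of them.

By \eqref{eq:bulk}, there is an absolute constant $a>0$ such that $r\Sigma_Y(m)\le1/2$ for all real $m$ whenever $r\le a/(d\ln d)$. At such a level, every nonterminal midpoint is disturbed by $X_0$, and so $N_r=O(K\ln d)$.

Now let $a/(d\ln d)<r\le1$, so that $\sqrt{\ell/r}=O(K\sqrt{\ln d})$. Put $\delta=A\sqrt{\ell r}$ for a large absolute constant $A\ge2$; then $\delta\ge2r$. There are $O(\delta/r)=O(K\sqrt{\ln d})$ midpoints with $|m|>1-2\delta$. If $\delta>1/2$, these are all the midpoints. Otherwise, take $X$ as in Lemma \ref{lem:PJ}. It has $O(\sqrt{\ell/r})$ elements, so it disturbs $O(K\ln^{3/2}d)$ midpoints.

Let $m$ be any remaining midpoint. The disk $|z-m|\le2r$ lies in $|z|\le1-\delta$, and every element of $X$ is at least $100r$ from $m$. Hence $f$ has no root in this disk, and $\Sigma_X(z)\le2\Sigma_X(m)\le0.02/r$ there. For large $A$, Lemma \ref{lem:PJ} gives $|f'/f|\le0.1/r$ on the disk. Integrating, $|f(z)/f(m)-1|\le e^{0.2}-1<1/4$. Cauchy's estimates now give
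$$\sum_{i\ge1}\frac{|f^{(i)}(m)|}{i!}\,r^i\le\frac{|f(m)|}4\sum_{i\ge1}2^{-i}<|f(m)|,$$
so $T_f$ holds at $m$.
\end{proof}

\begin{corollary}\label{cor:unit}
Suppose that $d\ge3$, that $f$ has no multiple real root, and that $\sigma(f),\sigma(f^*)\ge2^{-\ln^4d}$. Then the two runs of \EVAL\ on $[-1,1]$, for $f$ and for $f^*$, perform $O(\sqrt{d(L+\ln d)}\ln^4d)$ bisections in total.
\begin{proof}
The polynomial $f^*$ has degree $d$ or $d-1$, the same nonzero coefficients as $f$, and no multiple real root. Apply Theorem \ref{thm:unit} and Lemma \ref{lem:sep} to both polynomials.
\end{proof}
\end{corollary}

For example, let the coefficients of $f$ be independent uniform signs. Michelen and Yakir \citep{MY} proved that the probability that all $d$ roots are pairwise at least $sd^{-5/4}$ apart tends to $e^{-cs^4}$, for a constant $c>0$ and every fixed $s>0$. Since $f^*$ has the same distribution as $f$, Corollary \ref{cor:unit} applies with probability tending to $1$. For these polynomials, the benchmark run takes $\Theta(d)$ bisections, while the two runs on $[-1,1]$ take $O(\sqrt d\ln^{9/2}d)$.

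\section{Conclusion}\label{sec:conc}
Apart from the error term, the \EVAL\ tree for the benchmark problem has two parts. One has about $dL/\ln2$ nodes on every input and is caused by the growth of $f$ outside the unit disk. The other has between $\Lambda$ and $2\Lambda$ nodes and is caused by clusters of roots near the real axis. The bound $O(d(L+\ln d))$ needs no square free replacement of $f'$, and working on $[-1,1]$ removes the first part.

Three questions remain open.
\begin{itemize}
\item Is $\Lambda=O(dL)$ when $L<\ln d$? By Theorem \ref{thm:main}, this is equivalent to a worst-case tree size of $O(dL)$ for \EVAL. By Rolle's theorem, two real roots at distance $s$ force $\Lambda\ge\lg(1/(ds))$. A positive answer would thus separate the real roots of square free polynomials with coefficients in $\{0,\pm1\}$ by $2^{-O(d)}$, whereas Mahler's bound \citep{Mah} gives only $d^{-O(d)}$.
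\item What is the exact worst-case coefficient of $dL$ as $d$ and $L/\ln d$ tend to infinity? Theorem \ref{thm:main} places it between $1/\ln2$ and $2+1/\ln2$.
\item Is there a formula like \eqref{eq:intro} for the complex root isolation algorithm of \citep{SagY}?
\end{itemize}

\end{document}
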